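\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Charge Solitons in 1-D Josephson Junction Arrays\\
Beyond the Local Rule and the Sine-Gordon Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The charge soliton of a 1-D Josephson array was originally obtained by assuming a dominant kinetic inductance, treating the junctions one at a time, and replacing their lowest energy band by a cosine. We go beyond these assumptions in two steps. First, we bound the ground state energy of the full quantum circuit from both sides, with an explicit error that is uniform in the kinetic inductance. For a long screening length the bounds prove that an excess Cooper pair has the energy and the profile of a classical soliton, even at zero inductance. Second, we prove a strict concavity inequality for the lowest band of a junction with an arbitrary current-phase relation. It implies that the soliton of the exact band has no internal mode and no threshold resonance, reflects slow plasmons totally, and is asymptotically stable at every velocity under small finite-energy perturbations. This holds for every ratio of Josephson to charging energy, whereas the last three properties fail for the sine-Gordon soliton. When the Bloch inductance is included, an internal mode exists exactly when the kinetic inductance lies below a finite threshold.
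\end{abstract}

\section{Introduction}

An excess Cooper pair in a chain of Josephson junctions polarises about $\Lambda=\sqrt{C/C_0}$ cells, where $C$ is the capacitance of a junction and $C_0$ that of a grain to the substrate. Hermon, Ben-Jacob and Sch\"on \cite{HBS} described this cloud as a sine-Gordon soliton and treated it as a rigid particle. They took the kinetic inductance $L_{kin}$ of the grains to be much larger than the Josephson inductance, and the impedance $Z=\sqrt{L_{kin}/C_0}$ to be much larger than $R_Q=h/(2e)^2$. They argued that each junction can then be solved separately (the `local rule'), and they replaced its lowest band by a cosine. The effect of that replacement on the dynamics was left as an open problem.

Experimental evidence for the soliton was reported in \cite{HD}. The range of the sine-Gordon description was re-examined in \cite{GT}, and disordered arrays were studied in \cite{Ced}. Zorin \cite{Zorin} showed that a junction has an inertia of its own, the Bloch inductance. The work closest to ours is that of Rachel and Shnirman \cite{RS} and of Homfeld et al.\ \cite{HPRS}. The latter obtained the rest energy and the mass of the soliton from the exact band, without kinetic inductance. They used a mean-field approximation, supported by numerical comparison but without an error bound.

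The stability of the soliton is sensitive to the shape of the band. The sine-Gordon kink has a resonance at the bottom of the plasmon spectrum, which a small change of the potential can turn into an internal mode \cite{KPCP}. It also has `wobbling' neighbours which never relax \cite{wobble}, so it is not asymptotically stable in the energy space, although it is for more restricted perturbations \cite{LS}. Kowalczyk, Martel, Mu\~noz and Van Den Bosch \cite{KMMV} found a sufficient condition for asymptotic stability, and the cosine lies exactly on its boundary. They verified the condition for several explicit potentials. The band of a junction has no closed form, and to our knowledge it has not been determined on which side of the boundary it falls.

In this paper we settle both points. We prove that the mean-field energy and profile are asymptotically exact for the quantum array, whatever the inductance. We then prove that the band of \emph{every} junction falls strictly on the stable side. The first result concerns the full quantum Hamiltonian. The second is applied to the classical field equation of \cite{HBS,HPRS}, whose derivation as a dynamical equation we do not revisit.

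Section (2) defines the model, and section (3) treats the quantum ground state. The inequality for the band is proved in section (4). In section (5) we apply it to the plasmons, the stability and the rest energy of the soliton, and we include the Bloch inductance. Section (6) is a summary.

\section{1-D Array with an Arbitrary Kinetic Inductance}

\subsection{The Hamiltonian}

We consider a ring of $N$ identical cells carrying $Q$ excess Cooper pairs. Charges are measured in units of $2e$ and energies in units of $E_C=(2e)^2/2C$. Let $n_j\in\mathbb Z$ count the pairs that have tunnelled through junction $j$, and let $\varphi_j$ be the conjugate phase. Let $q_j\in\mathbb R$ be the charge that has passed through the adjacent inductor, and $p_j=-i\partial/\partial q_j$. The circuit of \cite{HBS} has the Hamiltonian \cite{HPRS}
\begin{equation}\label{H}
H=\sum_{j=1}^N\left[\varepsilon^2p_j^2+U(\varphi_j)\right]+W(q,n),
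\qquad
W=\sum_{j=1}^N\left[\Lambda^2(q_{j+1}-q_j)^2+(n_j-q_j)^2\right],
\end{equation}
with $q_{N+1}=q_1+Q$. Here
\begin{equation}
\varepsilon=\frac{\hbar\omega_C}{2E_C}=\frac{\Lambda}{2\pi}\frac{R_Q}{Z},
\qquad \omega_C=\frac1{\sqrt{L_{kin}C}} .
\end{equation}
The Josephson energy $U$ is a smooth real $2\pi$-periodic function, and we put $J=\max U''$. For a tunnel junction $U=\mbox{const}-(E_J/E_C)\cos\varphi$ and $J=E_J/E_C$.

We let $H$ act on $L^2(\mathbb R^N)\otimes\ell^2(\mathbb Z^N)$. It commutes with the simultaneous unit shift of all $q_j$ and $n_j$, whose eigenphase represents the flux through the ring. The bottom of its spectrum is therefore the ground state energy at the most favourable flux.

Completing the square in $q$ gives
\begin{equation}\label{square}
W(q,n)=(q-\bar q)\cdot K(q-\bar q)+W_0(n),\qquad \bar q(n)=K^{-1}n+\mbox{const}.
\end{equation}
The matrix $K=1-\Lambda^2\nabla^2$ contains the periodic lattice Laplacian, and its eigenvalues are $1+4\Lambda^2\sin^2(\pi l/N)$, $l=0,\dots,N-1$. The vector $\bar q(n)$ is the equilibrium polarisation charge. The usual array without inductance has the Hamiltonian
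\begin{equation}
H_0=W_0(n)+\sum_jU(\varphi_j).
\end{equation}
We subtract the $Q$-independent zero-point energy of the $LC$ line and define
\begin{equation}
{\cal E}_Q=\inf\operatorname{spec}H-\varepsilon\tr K^{1/2}.
\end{equation}
For $L_{kin}=0$ we put ${\cal E}_Q=\inf\operatorname{spec}H_0$.

\subsection{The Energy Band and the Equation of Motion}

Let $E(q)$ be the lowest eigenvalue of the single-junction operator $(n-q)^2+U(\varphi)$. We fix the constant in $U$ by $E(0)=0$. Our only further assumption on the junction is that \emph{the gap above the lowest band is open}. For a tunnel junction this is true for every $E_J>0$ \cite{MW}.

By Floquet theory \cite{MW}, $E$ is then analytic, even and $1$-periodic, with $E''(0)>0$ and $E'>0$ on $(0,\frac12)$. The function $E(q)-q^2$ is an infimum of affine functions, so $E''\le2$. Hence $0\le E(q-E'/2)\le E-E'^2/4$, and we have
\begin{equation}\label{lip}
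E''\le2,\qquad |z(q)-z(q')|\le|q-q'|,\qquad z\equiv\sqrt E .
\end{equation}

The local rule assigns to a classical charge profile $y$, with $y_{N+1}=y_1+Q$, the energy
\begin{equation}\label{F}
F(y)=\sum_j\left[\Lambda^2(y_{j+1}-y_j)^2+E(y_j)\right].
\end{equation}
We denote its minimum by $F_Q$. Clearly $F_0=0$. With $x=j/\Lambda$ and time in units of $1/\omega_C$, the field equation for a dominant kinetic inductance is
\begin{equation}\label{eom}
q_{tt}-q_{xx}+\tfrac12E'(q)=0 .
\end{equation}
Its static soliton $s(x)$ and rest energy $E_s$ are given by
\begin{equation}\label{sol}
s'=z(s),\qquad s(0)=\tfrac12,\qquad E_s=2\Lambda\int_0^1z(q)\,dq .
\end{equation}
The soliton rises from $0$ to $1$, approaches these values exponentially, and satisfies $s(-x)=1-s(x)$. The expression for $E_s$ is the mean-field formula of \cite{HPRS}.

\section{The Charge Soliton in the Quantum Array}

\subsection{Bounds on the Ground State Energy}

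Let $\chi=\max_q[1-E''(q)/2]$. We show that \emph{for all $N$, $Q$, $\Lambda$ and all $L_{kin}\ge0$,}
\begin{equation}\label{main1}
F_Q-\delta\le{\cal E}_Q\le F_Q,\qquad
\delta=\min\left\{\sqrt{J/2},\ \chi\varepsilon\right\}\tr K^{-1/2}.
\end{equation}
The inequality $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$ and a comparison with an integral give
\begin{equation}\label{trace}
\tr K^{-1/2}\le1+\frac N{2\Lambda}\operatorname{arsinh}2\Lambda .
\end{equation}
The limit $\Lambda\to\infty$ is a Kac limit, in which mean-field theory is known to be exact for other systems \cite{LP}. Our first lower bound compares a state with the result of measuring it, an idea used for spin systems in \cite{BH}.

We begin with the upper bound. Let $y$ minimise $F$. Put junction $j$ in the ground state of $(n_j-y_j)^2+U(\varphi_j)$, and put the variables $q$ in the Gaussian ground state of $\varepsilon^2p^2+(q-y)\cdot K(q-y)$. The function $W(q,n)$ is the sum of $W(y,n)$, a term linear in $q-y$, and $(q-y)\cdot K(q-y)$. The linear term has zero mean in this product state, so the mean energy is $F_Q+\varepsilon\tr K^{1/2}$. For $L_{kin}=0$ we use the same junction states and $W_0(n)\le W(y,n)$.

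For the first lower bound we minimise over the oscillators in (\ref{square}) at fixed $n$, which gives
\begin{equation}\label{HH0}
H-\varepsilon\tr K^{1/2}\ge H_0 .
\end{equation}
Let $\Psi$ be a normalised state of finite energy, and let $g$ be a centred Gaussian probability density on $\mathbb R^N$ with covariance $S$. Define
\begin{equation}\label{meas}
\Psi_y=g\big(y-\bar q(n)\big)^{1/2}\,\Psi .
\end{equation}
Then $\|\Psi_y\|^2dy$ is the probability of reading $y$ when the polarisation is measured with noise $S$. By the definition of $E$, the operator inequality
\begin{equation}\label{op}
W(y,n)+\sum_jU(\varphi_j)\ge F(y)
\end{equation}
holds for each $y$. We take its expectation in $\Psi_y$ and integrate over $y$.

By (\ref{square}), the first term gives $\langle W_0\rangle_\Psi+\tr KS$. In the second term the harmonic $e^{il\varphi_j}$ displaces $\bar q$ by $lK^{-1}e_j$, where $e_j$ is a unit vector. Two copies of $g^{1/2}$ displaced by $d$ have the overlap $\exp(-d\cdot S^{-1}d/8)$. The harmonic is therefore multiplied by $e^{-l^2\tau_j}$, with $\tau_j=(K^{-1}S^{-1}K^{-1})_{jj}/8$. In other words $U$ is replaced by its Gaussian average with variance $2\tau_j$, which by Taylor's formula is at most $U+J\tau_j$. The sum of the two corrections is at most $\tr KS+(J/8)\tr K^{-2}S^{-1}$. Choosing $S=\sqrt{J/8}\,K^{-3/2}$, we obtain
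\begin{equation}\label{avg}
\int F(y)\,\|\Psi_y\|^2dy\le\langle H_0\rangle_\Psi+\sqrt{J/2}\,\tr K^{-1/2}.
\end{equation}
The left side is at least $F_Q$. Together with (\ref{HH0}) this gives the first alternative in (\ref{main1}).

For the second alternative we use (\ref{op}) at $y=q$, so that $H\ge\varepsilon^2p^2+F(q)$. By (\ref{lip}) the Hessian of $F$ is at most $2K$. Evaluating $F$ at $q-\frac12K^{-1}\nabla F$ thus shows that
\begin{equation}
F(q)\ge F_Q+|A(q)|^2,\qquad A=\tfrac12K^{-1/2}\nabla F .
\end{equation}
Expanding $\|(\varepsilon\nabla+A)\Psi\|^2\ge0$ gives $\varepsilon^2p^2+|A|^2\ge\varepsilon\,\nabla\cdot A$. Finally,
\begin{equation}
\nabla\cdot A=\tr K^{1/2}-\sum_j(K^{-1/2})_{jj}\left[1-\tfrac12E''(q_j)\right]
\ge\tr K^{1/2}-\chi\tr K^{-1/2}.
\end{equation}
This completes the proof of (\ref{main1}).

The second alternative is proportional to $R_Q/Z$, and it turns the impedance argument of \cite{HBS} into an error bound. The first does not contain the inductance at all.

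\subsection{A Static Charge Soliton}

Keep the junction fixed and consider the limit
\begin{equation}\label{limit}
\Lambda\to\infty,\qquad N/\Lambda\to\infty,\qquad N\ln\Lambda/\Lambda^2\to0 .
\end{equation}
We show that \emph{in this limit, uniformly in $L_{kin}\ge0$,}
\begin{equation}\label{gap}
({\cal E}_1-{\cal E}_0)/E_s\to1 .
\end{equation}
\emph{Moreover, in any states with $Q=1$ whose energy exceeds the minimum by $o(\Lambda)$, the polarisation measured as in (\ref{meas}) satisfies}
\begin{equation}\label{shape}
\min_{j_0,\,l\in\mathbb Z}\ \max_{|j|\le N/2}\big|y_{j_0+j}-l-s(j/\Lambda)\big|\to0
\quad\mbox{\emph{in probability.}}
\end{equation}
Here $y_{j+N}=y_j+1$. The variance $S_{jj}$ of the measurement noise tends to zero as well, by (\ref{trace}).

We use a lattice form of Bogomolny's argument \cite{Bog}. Put $d_j=y_{j+1}-y_j$. By (\ref{lip}), the integral of $z$ from $y_j$ to $y_{j+1}$ differs from $d_jz(y_j)$ by at most $d_j^2/2$. Since $\Lambda\sum d_j^2\le F/\Lambda$, it follows that
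\begin{align}
|Q|E_s\le2\Lambda\sum_j\Big|\int_{y_j}^{y_{j+1}}z\,dq\Big|&\le(1+1/\Lambda)F(y),\label{bog1}\\
\sum_j\big[\Lambda d_j-z(y_j)\big]^2&\le(1+1/\Lambda)F(y)-QE_s .\label{bog2}
\end{align}
In the opposite direction, let $\mu(\ell)$ be the minimum of $\int[q_x^2+E(q)]dx$ over profiles which wind once around a circle of length $\ell$. Sample a minimiser at the points $(j+\theta)/\Lambda$ and average $F$ over $\theta\in[0,1]$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{samp}
F_Q\le Q\Lambda\,\mu(N/Q\Lambda),\qquad Q\ge1 .
\end{equation}
Cutting off the tails of $s$ shows that $\limsup\mu(\ell)\le E_s/\Lambda$ as $\ell\to\infty$. Thus $F_1/E_s\to1$ in the limit (\ref{limit}). Since $\delta=o(\Lambda)$ there, (\ref{main1}) gives (\ref{gap}).

By (\ref{HH0}) and (\ref{avg}), the non-negative variable $F(y)-F_1$ has mean $o(\Lambda)$. It is therefore enough to prove (\ref{shape}) for profiles with $F(y)=E_s+o(\Lambda)$. For these $\max|d_j|\le\sqrt F/\Lambda\to0$, so after a translation and an integer shift we have $y_0\to\frac12$. By (\ref{bog2}),
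\begin{equation}
y_{j+1}=y_j+\frac{z(y_j)+\rho_j}\Lambda,\qquad \frac1\Lambda\sum_j\rho_j^2\to0 .
\end{equation}
This is Euler's scheme for $s'=z(s)$ with a vanishing residual. As $z$ is Lipschitz, Gronwall's inequality gives $y_j-s(j/\Lambda)\to0$ uniformly on every window $|j|\le X\Lambda$. For large $X$ the window accounts for all but an arbitrarily small fraction of the sum in (\ref{bog1}). The strictly increasing function $\int_0^yz\,dq$ hence varies arbitrarily little over the rest of the ring, and (\ref{shape}) follows.

The bounds also locate the charging threshold of an infinite array. Take $N\to\infty$ first, fix $0<\eta<1$, let $\Lambda$ be large, and let $Q$ minimise ${\cal E}_Q-(1\mp\eta)E_sQ$. For the upper sign, comparison with $Q=0$ and (\ref{bog1}) give $|Q|(\eta-1/\Lambda)E_s\le\delta$, i.e.\ $|Q|/N=O(\ln\Lambda/\Lambda^2)$. For the lower sign, choose $\ell$ so that $\Lambda\mu\le(1+\eta/2)E_s$ on $[\ell,\infty)$, and compare with $Q'=\lfloor N/\ell\Lambda\rfloor$ using (\ref{samp}). This gives $(1+\eta)Q\ge\eta Q'/2-\delta/E_s$, so $Q/N$ is at least of order $1/\Lambda$. The number of pairs per soliton width thus tends to zero below $E_s$ and stays bounded away from zero above it.

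The centre of the soliton may be delocalised, but its polarisation cloud is compact. A long screening length is enough to produce it.

\section{The Shape of the Lowest Band}

\subsection{A Concavity Inequality}

Let $w=E(\frac12)$ be the width of the band, and define a function $G$ by
\begin{equation}\label{G}
E'(q)^2=E(q)\,G\big(E(q)\big).
\end{equation}
For a cosine band $G$ is linear. We show that \emph{for every junction}
\begin{equation}\label{main2}
G'(\lambda)\le0\quad\mbox{\emph{and}}\quad G''(\lambda)<0\qquad\mbox{\emph{for}}\quad0\le\lambda<w .
\end{equation}

Since $1/E'$ is proportional to the density of states, (\ref{main2}) is related to convexity theorems for equilibrium densities. Benko, Dragnev and Totik \cite{BDT} proved logarithmic convexity, and Black, Damanik, Fillman and Young \cite{BDFY} recently obtained a version for the power $-2$. In our notation the latter type of statement concerns $\lambda G(\lambda)$. Concavity of $\lambda G$ follows from (\ref{main2}), but it holds strictly for the cosine too and cannot distinguish the two cases.

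We need two classical facts about the Hill operator $-d^2/d\varphi^2+U$. Its spectrum is $[0,\infty)$ with the open gaps $(a_j,b_j)$ removed. We number these in increasing order, so $a_1=w$.

The first fact \cite{MW} concerns the discriminant $\Delta(\lambda)$, an entire function of order $\frac12$ with $\Delta(E(q))=2\cos2\pi q$. The function $4-\Delta^2$ has simple zeros at $0,a_j,b_j$ and double zeros at the closed gaps. The derivative $\Delta'$ has one simple zero $c_j$ in each open gap and one at each closed gap. Neither function has other zeros. Hadamard's factorisation gives
\begin{equation}\label{prod}
G(\lambda)=4\pi^2\,\frac{4-\Delta^2}{\lambda\Delta'^2}
=G(0)\prod_j\frac{(1-\lambda/a_j)(1-\lambda/b_j)}{(1-\lambda/c_j)^2},
\end{equation}
with $G(0)=2E''(0)>0$ and $\sum1/a_j<\infty$.

The second fact is the theorem of Marchenko and Ostrovskii \cite{MO}, which has been the source of many spectral estimates \cite{Kor}. The inverse $q(\lambda)$ of the band function continues to a conformal map of the upper half-plane onto a `comb'. This is the quadrant $\operatorname{Re}q>0$, $\operatorname{Im}q>0$, cut along one finite vertical slit for each open gap. The slits stand on the real axis at multiples of $\frac12$. The map fixes $0$ and $\infty$. It sends $a_j$ and $b_j$ to the two sides of the foot of slit $j$, and $c_j$ to its tip.

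\subsection{Comparison of Combs}

The central step is the family of inequalities
\begin{equation}\label{sigma}
\sigma_r\equiv\sum_{j=1}^r\left(\frac1{a_j}+\frac1{b_j}-\frac2{c_j}\right)\ge0
\qquad\mbox{for every } r .
\end{equation}
We first make two observations.

(i) Suppose that $\sigma_1,\dots,\sigma_r\ge0$, and let $\Phi$ be non-decreasing and convex on an open interval containing $[1/b_r,1/a_1]$. Then
\begin{equation}\label{major}
\sum_{j=1}^r\left[\Phi(1/a_j)+\Phi(1/b_j)-2\Phi(1/c_j)\right]
\ge\sum_{j=1}^r\Phi'(1/c_j)\,(\sigma_j-\sigma_{j-1})\ge0,
\end{equation}
where $\sigma_0=0$ and $\Phi'$ is the right derivative. The first step uses the tangent at $1/c_j$. The second is a summation by parts, since $\Phi'(1/c_j)$ is non-negative and non-increasing in $j$. This is the standard weak majorisation argument.

(ii) Let $\psi$ be a Pick function, i.e.\ an analytic map of the upper half-plane into itself. Suppose that it is analytic and real on $(-\infty,a)$, $a>0$, with $\psi(0)=0$. Nevanlinna's representation gives, on this interval, $\psi'>0$ and
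\begin{equation}\label{nev}
\psi''(\lambda)=2\int\frac{d\nu(t)}{(t-\lambda)^3}\ge0,
\end{equation}
where $\nu$ is a positive measure on $[a,\infty)$. The function $\hat\psi(\xi)=1/\psi(1/\xi)$ is again a Pick function. It is analytic and real for $\xi<0$ and for $\xi>1/a$, because $0$ is the only zero of $\psi$ in $(-\infty,a)$. Its measure therefore lies in $[0,1/a]$. The same representation then shows that $\hat\psi$ is strictly increasing and concave on $(1/a,\infty)$, so its inverse is increasing and convex.

Now let $\Omega_k$ be the quadrant with only the first $k$ slits, and let $\Omega_\infty$ be the full comb. Let $f_k$ map the upper half-plane conformally onto $\Omega_k$, fixing $0$ and $\infty$, with $f_\infty=q$. Each $f_k$ has its own preimages $a_j^{(k)}<c_j^{(k)}<b_j^{(k)}$ of the feet and tips, and hence its own sums $\sigma_r^{(k)}$. We prove by induction on $k$ that $\sigma_r^{(k)}\ge0$ for all $r\le k$.

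Consider first $r=k<\infty$. Omitting the superscripts, the Schwarz--Christoffel formula reads
\begin{equation}
f_k'(\lambda)=\frac\kappa{\sqrt\lambda}\prod_{j=1}^k
\frac{1-\lambda/c_j}{\sqrt{(1-\lambda/a_j)(1-\lambda/b_j)}},\qquad\kappa>0 .
\end{equation}
Integrating near the origin we find
\begin{equation}
f_k(\lambda)^2=4\kappa^2\lambda\left[1+\tfrac13\sigma_k^{(k)}\lambda+O(\lambda^2)\right].
\end{equation}
As $f_k$ takes values in the quadrant, $f_k^2$ is a Pick function. It is real on $(-\infty,a_1^{(k)})$, so (\ref{nev}) gives $\sigma_k^{(k)}\ge0$.

Next let $r<k$. Since $\Omega_k\subset\Omega_r$, the composition $\psi=f_r^{-1}\circ f_k$ is a Pick function. The two combs coincide near their common boundary, which runs down the imaginary axis and then along the real axis and the first $r$ slits, up to the foot of slit $r+1$. By the reflection principle $\psi$ is analytic and real on $(-\infty,a_{r+1}^{(k)})$. It fixes $0$, and for $j\le r$ it sends $a_j^{(k)},b_j^{(k)},c_j^{(k)}$ to $a_j^{(r)},b_j^{(r)},c_j^{(r)}$.

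By (ii), $\Phi=\hat\psi^{-1}$ is increasing and convex. It sends $1/a_j^{(r)}$ to $1/a_j^{(k)}$, and likewise for $b_j$ and $c_j$. The induction hypothesis allows us to apply (\ref{major}) to the comb $\Omega_r$ with this $\Phi$, and the result is $\sigma_r^{(k)}\ge0$. This closes the induction. The last step did not require $k$ to be finite, so it also applies to $k=\infty$ and proves (\ref{sigma}).

\subsection{Completion of the Proof}

Fix $0\le\lambda<w$ and put
\begin{equation}
\alpha_j=\frac1{a_j-\lambda},\qquad\gamma_j=\frac1{c_j-\lambda},\qquad\beta_j=\frac1{b_j-\lambda},
\end{equation}
so that $\alpha_1>\gamma_1>\beta_1>\alpha_2>\dots>0$. Differentiating the logarithm of (\ref{prod}) gives
\begin{equation}\label{M}
G'=-M_1G,\qquad G''=(M_1^2-M_2)\,G,\qquad
M_l=\sum_j\left(\alpha_j^l+\beta_j^l-2\gamma_j^l\right).
\end{equation}
For $\xi\ge0$ define the continuous function
\begin{equation}
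\Theta(\xi)=\sum_j\left[(\alpha_j-\xi)_++(\beta_j-\xi)_+-2(\gamma_j-\xi)_+\right].
\end{equation}
For $\xi>0$ the sum is finite. It has the form (\ref{major}) with the non-decreasing convex function $\Phi(t)=\big(t/(1-\lambda t)-\xi\big)_+$. Hence $\Theta\ge0$, and in particular $M_1=\Theta(0)\ge0$.

The slope of $\Theta$ is $-1$ on each interval $(\gamma_j,\alpha_j)$, $+1$ on each interval $(\beta_j,\gamma_j)$, and zero elsewhere. Together with $\Theta\ge0$ this gives $\Theta(\xi)\ge(M_1-\xi)_+$. The two functions are not identical, because $\Theta$ increases on $(\beta_1,\gamma_1)$. Therefore
\begin{equation}
M_2=2\int_0^\infty\Theta\,d\xi>2\int_0^\infty(M_1-\xi)_+\,d\xi=M_1^2 .
\end{equation}
In view of (\ref{M}), this proves (\ref{main2}).

\section{Plasmons and the Stability of the Charge Soliton}

\subsection{The Plasmon Spectrum}

A small oscillation $u(x)e^{i\omega t}$ around the static soliton of (\ref{eom}) obeys
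\begin{equation}\label{lin}
{\cal L}u\equiv-u''+\tfrac12E''(s)\,u=\omega^2u .
\end{equation}
The plasmons have $\omega^2=m^2+k^2$, where $m^2=E''(0)/2$, and $s'$ is the translation mode. We show that \emph{Eq.~(\ref{lin}) has no non-zero bounded solution with $0<\omega^2\le m^2$.} There is thus neither an internal mode nor a threshold resonance.

We use the Darboux factorisation, as in \cite{KMMV}. With $D=\partial_x-s''/s'$ one has ${\cal L}=D^\dagger D$ and $DD^\dagger=-\partial_x^2+V(s)$, where
\begin{equation}\label{V}
V(q)=\frac{E'^2}{2E}-\frac{E''}2=\tfrac14\left[G(E)-E\,G'(E)\right].
\end{equation}
The second form follows from (\ref{G}), which gives $E''=(G+EG')/2$. Thus $V(0)=V(1)=m^2$ and
\begin{equation}\label{Vp}
V'(q)=-\tfrac14\,E(q)\,G''\big(E(q)\big)\,E'(q).
\end{equation}
By (\ref{main2}), $V'>0$ on $(0,\frac12)$ and $V'<0$ on $(\frac12,1)$. Hence $P(x)=V(s(x))-m^2$ is a strictly positive barrier, and it decays exponentially.

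Let $u$ be a real bounded solution with $0<\omega^2\le m^2$. Then $h=Du$ is bounded and satisfies $h''=(m^2-\omega^2+P)h$. It follows that
\begin{equation}
(h^2)''=2h'^2+2(m^2-\omega^2+P)h^2\ge0 .
\end{equation}
A bounded convex function on the line is constant, and $P>0$ then forces $h=0$. So $\omega^2u=D^\dagger h=0$, as claimed.

At infinity $D$ multiplies the waves $e^{\pm ikx}$ by factors of equal modulus. The soliton and the barrier $P$ therefore have the same transmission probability $|{\cal T}(k)|^2$. The modulus $|{\cal T}|$ equals $2k$ divided by the modulus of the Wronskian of the two Jost solutions, which is continuous at $k=0$ \cite{DT}. At $k=0$ the solution of $f''=Pf$ with $f(+\infty)=1$ satisfies $f\ge1$, and the Wronskian has modulus $\int Pf\,dx$. Thus
\begin{equation}\label{T}
|{\cal T}(k)|\le\frac{2k}{\int P\,dx}\,[1+o(1)],\qquad k\to0 .
\end{equation}
Slow plasmons are totally reflected. For the cosine band $P\equiv0$, and no plasmon is reflected at all.

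\subsection{A Moving Soliton}

Theorem 2 of \cite{KMMV} concerns the equation $q_{tt}-q_{xx}+Y'(q)=0$ on the line. The potential $Y\ge0$ is of class $C^3$ and has consecutive zeros $\zeta_-<\zeta_+$ with $Y''(\zeta_\pm)>0$. Put $V=-Y(\ln Y)''$. The theorem states that the kink joining these zeros is asymptotically stable if $V'\not\equiv0$ and $(q-\zeta_0)V'(q)\le0$ on $(\zeta_-,\zeta_+)$ for some $\zeta_0\in[\zeta_-,\zeta_+]$.

For $Y=E/2$ this $V$ is the function (\ref{V}), and (\ref{Vp}) verifies the hypothesis with $\zeta_0=\frac12$. Written out, the conclusion is the following.

\emph{For every junction and every velocity $|v|<1$ there is an $\eta>0$ with this property. Let $(q,q_t)$ be initially within $\eta$, in $H^1\times L^2$, of the moving soliton $s\big((x-vt)/\sqrt{1-v^2}\big)$. Then the solution of (\ref{eom}) exists for all times, and there are a velocity $|v_+|<1$ and a centre $X(t)$, with $\dot X\to v_+$, such that}
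\begin{equation}\label{as}
(q,q_t)\big(X(t)+x,\,t\big)\to(s_+,\,-v_+s_+')(x),\qquad
s_+(x)=s\Big(x\big/\sqrt{1-v_+^2}\Big),
\end{equation}
\emph{as $t\to\infty$, in $H^1\times L^2$ on every bounded interval.}

No symmetry or spatial weight is required of the perturbation. A slightly deformed charge soliton sheds the deformation and keeps only a new position and velocity. This supports the rigid-particle picture of \cite{HBS} in a sense which the sine-Gordon model cannot, since its wobbling kinks \cite{wobble} violate (\ref{as}). The size $\eta$ depends on the junction, and we claim no uniformity as $E_J/E_C\to\infty$, where the band approaches a cosine.

\subsection{The Rest Energy}

The inequality (\ref{main2}) also determines the rest energy from the band width to within a factor $4/\pi$. On $(0,\frac12)$ the function $z'^2=G(z^2)/4$ is strictly decreasing, so $z$ is strictly concave and $z>2q\sqrt w$. Next write $z=\sqrt w\sin\vartheta$, with $\vartheta(0)=0$ and $\vartheta(\frac12)=\pi/2$. Then $\vartheta'^2=G(E)/[4(w-E)]$, which is strictly increasing because $G$ is strictly concave and $G(w)=0$. So $\vartheta$ is strictly convex and $z<\sqrt w\sin\pi q$. Inserting both bounds in (\ref{sol}), we get for every junction
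\begin{equation}\label{Es}
\Lambda\sqrt w<E_s<\frac4\pi\,\Lambda\sqrt w .
\end{equation}
The constants belong to the parabolic and the cosine band, which a tunnel junction approaches for $E_J/E_C\to0$ and $E_J/E_C\to\infty$. Neither can be improved.

\subsection{The Bloch Inductance}

When $L_{kin}$ is not dominant, the adiabatic Lagrangian of \cite{Zorin,HPRS} contains $L_{kin}+L_B(q)$ in its place. The Bloch inductance $L_B$ is positive, smooth, even and $1$-periodic. With the frequency in physical units, (\ref{lin}) becomes
\begin{equation}\label{linB}
{\cal L}u=\omega^2C\,[L_{kin}+L_B(s)]\,u .
\end{equation}
Put $B(x)=L_B(s(x))-L_B(0)$. We show that \emph{the static soliton has an internal mode if and only if $L_{kin}<L_*$, where}
\begin{equation}\label{Lstar}
L_*=m^2\sup_{u\ \rm odd}\frac{\int Bu^2dx}{\int u({\cal L}-m^2)u\,dx}-L_B(0)<\infty .
\end{equation}
If $L_*\le0$ there is no internal mode for any $L_{kin}$.

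The continuum of (\ref{linB}) begins at $\omega^2C=m^2/[L_{kin}+L_B(0)]$. By the min-max principle, the number of modes below it equals the number of negative eigenvalues of
\begin{equation}\label{thr}
{\cal L}-m^2-\frac{m^2}{L_{kin}+L_B(0)}\,B .
\end{equation}
The translation mode accounts for one of them. The potential is even, so the first eigenfunction is even and the second, if present, is odd. An internal mode therefore exists exactly when (\ref{thr}) has a negative expectation in some odd function. This is the condition $L_{kin}<L_*$, once we know that the denominator in (\ref{Lstar}) is positive and that the supremum is finite.

Let $u_0$ be the odd solution of ${\cal L}u_0=m^2u_0$ with $u_0'(0)=1$. By section (5.1), ${\cal L}$ has no odd eigenfunction below $m^2$, so $u_0>0$ for $x>0$ by Sturm's oscillation theorem. By the same section $u_0$ is unbounded. Since ${\cal L}-m^2$ has an exponentially decaying potential, $u_0$ grows linearly. Thus $u_0/x$ lies between two positive constants, and Hardy's inequality gives for odd $u$
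\begin{equation}
\int_0^\infty u({\cal L}-m^2)u\,dx=\int_0^\infty u_0^2\,\big[(u/u_0)'\big]^2dx
\ge c\int_0^\infty\frac{u^2}{x^2}\,dx
\end{equation}
with $c>0$. As $x^2B$ is bounded, (\ref{Lstar}) follows.

The finiteness of $L_*$ rests on the strict inequality (\ref{main2}). For the cosine band $u_0\propto\tanh mx$ is bounded. Cutting it off at large distances shows that the supremum is then infinite for any $B\ge0$ that does not vanish identically. With such a $B$ the cosine approximation predicts a spurious internal mode at arbitrarily large $L_{kin}$.

\subsection{A Dephasing Mechanism}

We close with an estimate which, unlike the results above, relies on treating thermal plasmons as independent particles. A soliton at rest reflects them at the rate
\begin{equation}
\Gamma=\int_{\omega_0}^\infty\frac{d\omega}\pi\,
\frac{1-|{\cal T}|^2}{e^{\hbar\omega/k_BT}-1}
\simeq\frac{k_BT}{\pi\hbar}\,e^{-\hbar\omega_0/k_BT},\qquad T\to0,
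\end{equation}
where $\omega_0=m\omega_C$ and we used (\ref{T}). Each reflection transfers momentum, so it should damp and dephase the persistent motion predicted in \cite{HBS}. The prefactor is the same for all junctions, although the temperature below which it applies is not. This channel is absent from the sine-Gordon model.

\section{Summary}

We have bounded the ground state energy of the quantum array by the classical energy of the exact band, with the explicit error (\ref{main1}). For $\Lambda\ll N\ll\Lambda^2/\ln\Lambda$ an excess Cooper pair is therefore a charge soliton, in energy and in shape, for every kinetic inductance. We have also proved the inequality (\ref{main2}) for an arbitrary current-phase relation. It places every junction strictly on one side of the sine-Gordon model. The soliton of Eq.~(\ref{eom}) has no internal mode or resonance, reflects slow plasmons, and relaxes after any small perturbation of finite energy. A large kinetic inductance is not needed to form the soliton, and a finite one suffices to exclude internal vibrations.

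Several questions remain open. The error in (\ref{main1}) grows with the length of the array, and for the values $\Lambda=10$, $N=100$, $E_J\approx E_C$ used in \cite{HBS} it is not yet small. The dynamical results refer to the continuum field equation without disorder. We have not derived the mass or the persistent current of the soliton from the Hamiltonian (\ref{H}).

\end{document}
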